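\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\height}{height}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[K\"onig type and Hamiltonicity]{Ideals of K\"onig type and Hamiltonicity of AT-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the binomial edge ideal of a graph without asteroidal triples is of K\"onig type. In other words, the path cover number of such a graph is determined by its scattering number. We use this to prove that an AT-free graph with at least three vertices is Hamiltonian if and only if it is $1$-tough. It follows that the Hamiltonian path problem and the Hamiltonian cycle problem can be decided in polynomial time for AT-free graphs.
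\end{abstract}

\maketitle

\section*{Introduction}

Three vertices of a graph form an \emph{asteroidal triple} if any two of them are joined by a path which misses the closed neighborhood of the third. Graphs without such a triple are called \emph{AT-free}. The notion goes back to Lekkerkerker and Boland \cite{LB}, and the class contains all interval graphs, permutation graphs and cocomparability graphs. Its structure was developed by Corneil, Olariu and Stewart \cite{COS} and by Broersma, Kloks, Kratsch and M\"uller \cite{BKKM}. Since that time it has been an open problem whether one can decide in polynomial time if an AT-free graph has a Hamiltonian path, or a Hamiltonian cycle.

Positive answers are known for subclasses. Keil \cite{Ke} treated interval graphs. For cocomparability graphs the path problem was solved in \cite{DDKS} and the cycle problem in \cite{DS}, and Deogun, Kratsch and Steiner \cite{DKS} proved that $1$-tough cocomparability graphs are Hamiltonian. Claw-free AT-free graphs are covered by \cite{DGJ}. The work on cocomparability graphs depends on a transitive orientation of the complement, which an AT-free graph need not have.

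The problem is related to a notion of Herzog, Hibi and Moradi \cite{HHM}. They call a graded ideal of height $h$ an ideal of \emph{K\"onig type} if it has $h$ minimal generators whose initial monomials form a regular sequence. For the binomial edge ideal $J_G$ this means that $G$ contains a disjoint union of paths with $\height J_G$ edges. Thus the K\"onig property is a min-max equality between path systems and vertex separators. A linear program lies between the two sides of this equality, and so both sides can be computed whenever they agree. We prove that they agree for all AT-free graphs.

The K\"onig property of $J_G$ was studied further by LaClair \cite{La} and Williams \cite{Wi}. The translation and the linear program in Proposition~\ref{sandwich} are essentially contained in these papers, and we believe that the question whether $J_G$ is of K\"onig type for AT-free $G$ is due to Williams. Our proof of the equality is combinatorial. It is an induction on tight sets, as in a familiar proof of Hall's theorem, combined with the completion of minimal separators \cite{Mo,PS} and with P\'osa's rotation of a path \cite{Po}.

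In Section~\ref{one} we express the K\"onig property in terms of tight sets. Section~\ref{two} shows that a suitable separator of an AT-free graph has components which can be split off along a clique. In Section~\ref{three} we prove that $J_G$ is of K\"onig type if $G$ is AT-free (Theorem~\ref{main}). Section~\ref{four} deals with Hamiltonian paths whose two endpoints are restricted. There we show that $1$-tough AT-free graphs are Hamiltonian (Theorem~\ref{cycle}) and obtain the polynomial time algorithms (Corollary~\ref{poly}).

\section{The K\"onig property and tight sets}\label{one}

Graphs are finite, simple and nonempty, and a set of vertices is identified with the subgraph it induces. For $A\subseteq V(G)$ we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. A path \emph{avoids} $v$ if it is disjoint from $N[v]$. A \emph{leaf} is a vertex of degree one.

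Let $c(G-T)$ be the number of components of $G-T$, and set
\[
d_G(T)=c(G-T)-|T|,\qquad \delta(G)=\max_{T\subseteq V(G)}d_G(T).
\]
Then $\delta(G)\geq 1$, and $\delta(G)$ is the scattering number of Jung \cite{Ju} whenever the latter is positive. If $\delta(G)=1$, then $G$ is connected. We call $T$ \emph{tight} if $d_G(T)=1$. We call $G$ \emph{tough} (that is, $1$-tough in the sense of \cite{Ch}) if $G$ is connected and $d_G(T)\leq 0$ for all $T\neq\emptyset$.

The \emph{path cover number} $\pi(G)$ is the least number of disjoint paths which cover $V(G)$. Let $\lambda(G)$ be the maximum of $\sum_{e\in E(G)} w_e$ over all real $w\geq 0$ with
\[
\sum_{e\ni v}w_e\leq 2\quad (v\in V(G)),\qquad
\sum_{e\subseteq U}w_e\leq |U|-1\quad (\emptyset\neq U\subseteq V(G)).
\]
If $V(G)=[n]$ and $K$ is a field, then $J_G$ is the ideal of $S=K[x_1,\dots,x_n,y_1,\dots,y_n]$ generated by the binomials $x_iy_j-x_jy_i$ with $\{i,j\}\in E(G)$.

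\begin{Proposition}\label{sandwich}
Let $G$ be a graph on $[n]$.
\begin{enumerate}
\item[(a)] $n-\pi(G)\leq\lambda(G)\leq n-\delta(G)=\height J_G$.
\item[(b)] $J_G$ is of K\"onig type if and only if $\pi(G)=\delta(G)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) A cover by $\pi(G)$ paths has $n-\pi(G)$ edges, and its incidence vector is feasible. Let $w$ be feasible and $T\subseteq[n]$. The edges meeting $T$ have weight at most $2|T|$, and the other edges have weight at most $n-|T|-c(G-T)$. Hence $\lambda(G)\leq n-d_G(T)$. By \cite[Lemma 3.1, Theorem 3.2]{HHHKR}, $J_G$ is an intersection of prime ideals $P_T$, $T\subseteq[n]$, with $\height P_T=n-d_G(T)$. This gives the equality.

(b) By \cite[Theorem 3.5]{HHM}, $J_G$ is of K\"onig type if and only if $G$ has a subgraph with $\height J_G$ edges all of whose components are paths. Now apply (a).
\end{proof}

Two counting facts are used throughout. If $W$ is a component of $G-T$ and $T_1\subseteq W$, then
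\begin{equation}\label{add}
d_G(T\cup T_1)=d_G(T)+d_W(T_1)-1 .
\end{equation}
Next, deleting $T$ from a Hamiltonian path leaves $|T|+1$ pieces, less one for each endpoint in $T$ and for each edge inside $T$. Suppose that $T$ is tight, or that $d_G(T)=0$ and an endpoint lies in $T$. Then the path has no edge inside $T$, and it traverses each component of $G-T$ in one piece.

For $X\subseteq V(G)$ let $G^X$ be obtained from $G$ by adding a vertex $r$ adjacent to the vertices of $X$, and a leaf $p$ adjacent to $r$. If $T\subseteq V(G^X)$ and $T_0=T\cap V(G)$, then by distinguishing whether $r$ and $p$ belong to $T$ one finds
\begin{equation}\label{root}
d_{G^X}(T)\leq d_G(T_0)+[X\subseteq T_0].
\end{equation}
Here the bracket is $1$ if the inclusion holds and $0$ otherwise.

\begin{Definition}
A nonempty set $X\subseteq V(G)$ is a \emph{root set} of $G$ if $G^X$ is AT-free.
\end{Definition}

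A graph with a root set is itself AT-free. Part (a) of the next lemma is well known, and (b) is a variant of the completion of a minimal separator; compare \cite{Mo,PS}.

\begin{Lemma}\label{closure}
\begin{enumerate}
\item[(a)] An AT-free graph remains AT-free if we delete a vertex, contract an edge, add an isolated vertex, or add a vertex adjacent to all others.
\item[(b)] Let $D\subseteq V(G)$ be connected and let $U$ be a component of $G-N[D]$. Let $G^*$ be obtained from $G$ by making $N(U)$ a clique. Then every root set of $G$ is a root set of $G^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) An asteroidal triple of a contraction lifts to the original graph, where the contracted vertex may be replaced by either end of the edge. A vertex adjacent to all others lies on no path which avoids a vertex. The other cases are clear.

(b) Let $X$ be a root set of $G$, and suppose that $(G^*)^X$ has an asteroidal triple. Replacing $r$ by $p$, we may assume that it does not contain $r$. Consider one of the three paths, say the one avoiding $c$, and suppose that it uses a new edge. Then $c\notin N(U)$. If $c\notin U$, we replace each new edge by a path through $U$. If $c\in U$, we replace it by a path through $D$, which is possible since $N(U)\subseteq N(D)$. The resulting walk in $G^X$ still avoids $c$. So $G^X$ has an asteroidal triple, a contradiction.
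\end{proof}

\section{Extreme sets and end components}\label{two}

In this section $G$ is a connected AT-free graph.

\begin{Definition}
A set $X\subseteq V(G)$ lies \emph{between} two vertices $a,b\notin X$ if there is a path from $X$ to $a$ avoiding $b$, and a path from $X$ to $b$ avoiding $a$. The set $X$ is \emph{extreme} if it lies between no two vertices. The same words are used for a vertex $v$ in place of $\{v\}$.
\end{Definition}

Extreme vertices are the admissible vertices of \cite{COS2}. If $v$ lies between $a$ and $b$, then $a$ and $b$ belong to different components of $G-N[v]$, because $G$ is AT-free.

\begin{Lemma}\label{roots}
\begin{enumerate}
\item[(a)] Every root set is extreme.
\item[(b)] Every nonempty subset of an extreme clique is a root set.
\item[(c)] If $v$ is extreme and $G\neq\{v\}$, then $N(v)$ is a root set of $G-v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
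(a) If $X$ lies between $a$ and $b$, then $p,a,b$ is an asteroidal triple of $G^X$.

(b) Let $M$ be an extreme clique and $\emptyset\neq X\subseteq M$. A path in $G^X$ between two vertices of $G$ can be shortened so as to omit $r$. Hence an asteroidal triple of $G^X$ consists of $p$ or $r$ and two vertices $a,b$ of $G$. There are paths from $X$ to $a$ avoiding $b$ and from $X$ to $b$ avoiding $a$. Since $M$ is a clique, this forces $a,b\notin M$. So $M$ lies between $a$ and $b$, a contradiction.

(c) The graph $(G-v)^{N(v)}$ is isomorphic to an induced subgraph of $G^{\{v\}}$, which is AT-free by (b).
\end{proof}

The next lemma is related to the fact that betweenness in an AT-free graph defines a convex geometry \cite{Be,CKW}. We give a direct proof.

\begin{Lemma}\label{vertex}
Let $X$ be extreme and let $I\subseteq V(G)$ meet $X$. Then some $v\in X\cap I$ lies between no two vertices of $I$. In particular, $G$ has an extreme vertex.
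\end{Lemma}

\begin{proof}
For $u\notin X$ let $L(u)$ be the set of vertices which can be reached from $X$ by a path avoiding $u$, and put $\ell(u)=1+|L(u)|$. For $u\in X$ put $\ell(u)=0$. Let $n=|V(G)|$, and define
\[
\omega(U)=\sum_{u\in U}n^{\ell(u)},\qquad \Phi(v)=\sum_U 3^{\omega(U)},
\]
where the last sum runs over the components $U$ of $G-N[v]$. Choose $v\in X\cap I$ with $\Phi(v)$ maximal. Suppose that $v$ lies between $a,b\in I$, and let $U_a\neq U_b$ be the components of $G-N[v]$ containing $a$ and $b$. Since $X$ is extreme, at least one of $a,b$ belongs to $X$.

We claim that the notation can be chosen such that $a\in X$ and $\omega(U_a)\leq\omega(U_b)$. This is clear if $a,b\in X$. So let $a\in X$ and $b\notin X$. It suffices to show $\ell(u)<\ell(b)$ for all $u\in U_a$, and we may assume $u\notin X$. A path from $a$ to $u$ inside $U_a$ shows that $u\in L(b)$. Since $X$ is extreme, $b\notin L(u)$. As $b\notin N[u]$, the set $L(u)$ contains no neighbor of $b$ either. Therefore $L(u)\subseteq L(b)\setminus\{u\}$, and the claim follows.

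Every component of $G-N[v]$ other than $U_a$ is contained in a component of $G-N[a]$. The one which contains $U_b$ also contains $v$. Since $3^{s+t}\geq 3^s+3^t$ for $s,t\geq1$, we get
\[
\Phi(a)\geq\Phi(v)-3^{\omega(U_a)}-3^{\omega(U_b)}+3^{\omega(U_b)+1}>\Phi(v),
\]
a contradiction. For the last assertion take $X=I=V(G)$.
\end{proof}

\begin{Definition}
A nonempty set $T\subseteq V(G)$ is \emph{saturated} if
\begin{enumerate}
\item[(i)] each vertex of $T$ has neighbors in at least two components of $G-T$;
\item[(ii)] $N(U)$ is a clique whenever $D$ is a component of $G-T$ and $U$ is a component of $G-N[D]$.
\end{enumerate}
A component $D$ of $G-T$ is an \emph{end component} if $N[D]$ is extreme.
\end{Definition}

\begin{Lemma}\label{end}
Let $T$ be saturated.
\begin{enumerate}
\item[(a)] Every extreme set $X\not\subseteq T$ meets an end component of $G-T$.
\item[(b)] Let $D$ be an end component and $M=N(D)$. Then $M=N(U)$ for some component $U$ of $G-N[D]$. Moreover, $M$ is an extreme clique of $G-D$, and $d_{G-D}(T')\leq d_G(T')$ for all $T'\subseteq V(G-D)$.
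\item[(c)] $G-T$ has at least two end components.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Lemma~\ref{vertex} there is $u\in X\setminus T$ which lies between no two vertices outside $T$. Let $D$ be the component of $G-T$ containing $u$, and suppose that $N[D]$ lies between $a$ and $b$. Then so does $u$. Hence $a$ and $b$ belong to different components $U_a$ and $U_b$ of $G-N[D]$. There exist $k\in N(U_b)$ not adjacent to $a$ and $k'\in N(U_a)$ not adjacent to $b$. Conversely, the existence of such $k$ and $k'$ implies that $u$ lies between $a$ and $b$.

Suppose that $a\in T$. By (i), $a$ has neighbors in two components $C,C'$ of $G-T$, and these lie in $U_a$. If $k$ had neighbors in both, then (ii), applied to $C$ and the component of $G-N[C]$ containing $C'$, would make $k$ adjacent to $a$. So $k$ has no neighbor in $C$, say, and we may replace $a$ by a vertex of $C$. In the same way we arrange that $b\notin T$. This contradicts the choice of $u$.

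(b) The sets $N(U)$, where $U$ is a component of $G-N[D]$, form a chain. Otherwise there are $k\in N(U)\setminus N(U')$ and $k'\in N(U')\setminus N(U)$. Then $N[D]$ lies between a neighbor of $k$ in $U$ and a neighbor of $k'$ in $U'$. By (i) the union of the chain is $M$. So $M=N(U)$ for some $U$, and $M$ is a clique by (ii). It is extreme in $G-D$ because $N[D]$ is extreme in $G$. Since $M$ is a clique, $D$ has neighbors in at most one component of $G-D-T'$. This gives the inequality.

(c) Applying (a) to $V(G)$ we find an end component $D$. Let $M$ and $U$ be as in (b). If $V(G)\setminus D$ lies between $a,b\in D$, then both paths meet $M$, so any $u\in U$ lies between $a$ and $b$. This is impossible, since $D$ is connected and disjoint from $N[u]$. Hence $V(G)\setminus D$ is extreme, and (a) yields a second end component.
\end{proof}

\begin{Lemma}\label{partial}
Let $T$ be saturated and $X$ extreme. Let $D$ be a component of $G-T$ which meets $X$ but is not contained in $X$.
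\begin{enumerate}
\item[(a)] Every other component of $G-T$ is contained in $X$ or disjoint from $X$.
\item[(b)] If $t\in T$ has neighbors in a component contained in $X$ and in a component disjoint from $X$, then $t$ is adjacent to all of $D\setminus X$.
\item[(c)] If $X$ meets no other component, then $X\subseteq N[D]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $a\in D\setminus X$, and let $c\notin X$ be a vertex of another component. A path from $X$ to $a$ inside $D$ avoids $c$. Hence no path from $X$ to $c$ avoids $a$. For (a) apply this to a path inside the component of $c$. For (b) apply it to a path $e,t,c$, where $e$ lies in a component contained in $X$. For (c) let $t\in X\cap T$ and apply it to a path $t,c$, which exists by (i).
\end{proof}

\section{Binomial edge ideals of AT-free graphs}\label{three}

For the induction we need to control one endpoint of the path.

\begin{Theorem}\label{one-end}
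Let $X$ be a root set of $G$. Suppose that $\delta(G)=1$ and that no tight set contains $X$. Then $G$ has a Hamiltonian path which starts in $X$.
\end{Theorem}

The following lemma allows us to cut the graph along a clique.

\begin{Lemma}\label{exit}
Let $H$ be AT-free, and let $W\subseteq V(H)$ satisfy $\delta(W)=1$. Suppose that $M=N(W)$ is a clique, that $M=N(U)$ for a component $U$ of $H-N[W]$, and that Theorem~\ref{one-end} holds for the graph $W$. Let $B$ be the set of vertices of $M$ which are adjacent to an endpoint of some Hamiltonian path of $W$. Then there is $T_1\subseteq W$ such that
\[
d_H(T_1\cup T')=d_{H-W}(T')+1\quad\text{whenever } B\subseteq T'\subseteq V(H-W).
\]
In particular, if $\delta(H)=1$, then $B\neq\emptyset$ and no tight set of $H-W$ contains $B$.
\end{Lemma}

\begin{proof}
If $B=M$, take $T_1=\emptyset$. Otherwise let $A=M\setminus B$ and $Z=N(A)\cap W$. Contracting each of $A$ and $U$ to a vertex in $W\cup A\cup U$ gives $W^Z$. So $Z$ is a root set of $W$ by Lemma~\ref{closure}(a). No Hamiltonian path of $W$ starts in $Z$, by the definition of $B$. Hence $Z$ is contained in a tight set $T_1$ of $W$. Then no edge joins $W\setminus T_1$ to $H-W-T'$, and the formula follows. If $B=\emptyset$, then $T'=\emptyset$ gives $\delta(H)\geq2$.
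\end{proof}

Let $D$ be an end component for a saturated set of $G$. By Lemma~\ref{end}(b), the conditions on $M$ hold in the following two situations, and in both $H-W=G-D$ and $M=N(D)$.
\begin{enumerate}
\item[(A)] $H=G$ and $W=D$.
\item[(B)] $H=G^X$ and $W=D\cup\{r,p\}$, where $X\subseteq N[D]$ is a root set which meets $D$.
\end{enumerate}
In situation (B), the set $B$ consists of the vertices of $M$ which are adjacent to the last vertex of a Hamiltonian path of $D$ starting in $X$. In both situations $B$, if nonempty, is a root set of $G-D$, by Lemma~\ref{end}(b) and Lemma~\ref{roots}(b).

\begin{proof}[Proof of Theorem~\ref{one-end}]
Choose a counterexample $(G,X)$ with as few vertices as possible and, subject to this, with as many edges as possible. Clearly $G$ has at least two vertices.

Every nonempty tight set $T$ is saturated. Indeed, if (i) fails for $t\in T$, then $d_G(T\setminus\{t\})\geq2$. If (ii) fails for $U$, we make $N(U)\subseteq T$ a clique. This preserves the hypotheses, by Lemma~\ref{closure}(b) and because adding edges does not increase $d_G$. It creates no Hamiltonian path, since $T$ is tight. So we would get a counterexample with more edges.

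We next choose a vertex $v\in X$. Let $I$ be the set of vertices which are not adjacent to a leaf outside $X$. At most one vertex of $X$ lies outside $I$, since otherwise $X$ would lie between two leaves. If $X\cap I=\emptyset$, then $X=\{v\}$ and $v$ is extreme. Otherwise let $v\in X\cap I$ be as in Lemma~\ref{vertex}. If $v$ lies between $a$ and $b$, and $a$ is adjacent to a leaf $c\notin X$, then $c\in I$ and $v$ lies between $c$ and $b$. The same applies to $b$. Hence $v$ is extreme in this case too.

By Lemma~\ref{roots}(c), $N(v)$ is a root set of $G-v$, and no Hamiltonian path of $G-v$ starts in it. A tight set $T_0$ of $G-v$ cannot contain $N(v)$, since then $d_G(T_0)=2$. So $\delta(G-v)\geq2$ by minimality, which means that $v$ belongs to a tight set $T$ of $G$. Since $X\not\subseteq T$, we have $X\neq\{v\}$, and thus $v\in I$. By Lemma~\ref{end}(a), $X$ meets an end component $D$ of $G-T$.

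If $D\not\subseteq X$ and $X$ meets no other component, we take situation (B), as Lemma~\ref{partial}(c) permits. Then $|W|<|V(G)|$. For otherwise $G-D$ would consist of $v$ and a leaf outside $X$ adjacent to $v$, contrary to $v\in I$. In all other cases we take situation (A).

In both situations $T$ is tight in $H$, and $\delta(H)=1$ by \eqref{root}. So $\delta(W)=1$ by \eqref{add}. By Lemma~\ref{exit}, no tight set of $G-D$ contains $B$, and $\delta(G-D)=1$ by Lemma~\ref{end}(b). Hence $G-D$ has a Hamiltonian path starting in $B$. We obtain a Hamiltonian path of $G$ of the form
\[
D,\ t_1,\ C_2,\ t_2,\ \dots,\ t_{m-1},\ C_m,
\]
where $T=\{t_1,\dots,t_{m-1}\}$ and $D,C_2,\dots,C_m$ are the components of $G-T$. Its first vertex $a$ does not belong to $X$, since $G$ is a counterexample. So we are in situation (A), $D\not\subseteq X$, and $X$ meets some $C_j$.

Take $j$ maximal. By Lemma~\ref{partial}(a), $C_j\subseteq X$. If $j=m$, the reversed path starts in $X$. If $j<m$, then $t_j$ is adjacent to $a$ by Lemma~\ref{partial}(b). Reversing the part of the path which precedes $t_j$ then gives a Hamiltonian path starting in $C_j$. Both cases are contradictions.
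\end{proof}

We can now prove our first main result.

\begin{Theorem}\label{main}
Let $G$ be an AT-free graph. Then $J_G$ is of K\"onig type, that is, $\pi(G)=\delta(G)$. In particular, $G$ has a Hamiltonian path if and only if $\delta(G)=1$.
\end{Theorem}

\begin{proof}
Let $k=\delta(G)$, and obtain $G'$ from $G$ by adding $k-1$ vertices, each adjacent to all other vertices. If $T$ contains all new vertices, then $d_{G'}(T)\leq k-(k-1)$. If it does not, then $G'-T$ is connected. So $\delta(G')=1$. The set $V(G')$ is a root set by Lemma~\ref{closure}(a), and it is not tight. By Theorem~\ref{one-end}, $G'$ has a Hamiltonian path. Deleting the new vertices gives $\pi(G)\leq k$, and Proposition~\ref{sandwich} completes the proof.
\end{proof}

Together with \cite[Theorem 3.7]{HHM} this shows that, for an AT-free graph $G$, the ring $S/J_G$ has a system of parameters consisting of variables and differences of two variables.

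The following example shows that one cannot build the path by always choosing an extreme vertex next.

\begin{Example}
Let $G$ be the cycle $1,2,3,4,5$ with a leaf $6$ attached to $5$. Then $X=\{1,3\}$ is a root set. The only Hamiltonian path starting in $X$ is $1,2,3,4,5,6$. Its first vertex lies between $3$ and $6$.
\end{Example}

\section{Hamiltonian cycles}\label{four}

Let $X$ and $Y$ be root sets of $G$. A set $T\subseteq V(G)$ is an \emph{obstruction} for $X,Y$ if one of the following holds.
\begin{enumerate}
\item[(O1)] $d_G(T)\geq2$.
\item[(O2)] $T$ is nonempty and tight, and $X\subseteq T$, or $Y\subseteq T$, or $X\cup Y$ meets only one component of $G-T$.
\item[(O3)] $d_G(T)=0$ and $X\cup Y\subseteq T$.
\end{enumerate}
In a tough graph only (O3) can occur. If there is no obstruction, then by \eqref{root}
\begin{equation}\label{noobs}
\delta(G^X)=1,\quad\text{and no tight set of $G^X$ contains $Y$},
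\end{equation}
and the same holds with $X$ and $Y$ exchanged.

\begin{Theorem}\label{two-ends}
Let $X$ and $Y$ be root sets of $G$ without an obstruction. Suppose that one of $X,Y$ is a clique, or that $G$ is tough. Then $G$ has a Hamiltonian path from $X$ to $Y$.
\end{Theorem}

\begin{proof}
Choose a counterexample $(G,X,Y)$ with as few vertices as possible and, subject to this, with as many edges as possible. Then $G$ has at least two vertices.

Suppose that $T$ is nonempty and tight, or that $G$ is tough, $|T|\geq2$, $d_G(T)=0$ and $T$ contains $X$ or $Y$. Then $T$ is saturated. Indeed, if (i) fails for $t$, then $d_G(T\setminus\{t\})>d_G(T)$, which is impossible. If (ii) fails for $U$, we make $N(U)$ a clique. By Lemma~\ref{closure}(b), $X$ and $Y$ remain root sets. An obstruction in the new graph would be one in $G$, and the new edges, which lie inside $T$, are on no Hamiltonian path from $X$ to $Y$. This contradicts the choice of $G$.

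\medskip
\emph{Step 1: $G$ is tough.} Otherwise there is a nonempty tight set $T$, and we may assume that $Y$ is a clique. Since $Y\not\subseteq T$, it meets exactly one component $D$ of $G-T$, and $Y\subseteq N[D]$. By Lemma~\ref{end}(a), $D$ is an end component. As $T$ is no obstruction, $X$ meets a different component.

We apply Lemma~\ref{exit} in situation (B) to the root set $Y$. This is allowed because $\delta(W)=1$ by \eqref{add} and \eqref{noobs}. We obtain $T_1$ and a nonempty clique $B\subseteq M=N(D)$. Put
\[
X'=X\ \text{ if } X\cap D=\emptyset,\qquad X'=(X\setminus D)\cup M\ \text{ otherwise}.
\]
Then $X'$ is a root set of $G-D$, as one sees by deleting $D$ from $G^X$, respectively by contracting $D\cup\{r\}$.

The graph $G-D-T$ has $|T|$ components. So a Hamiltonian path of $G-D$ from $B$ to $X'$ would end outside $T$, hence in $X$. It would extend through $D$ to a Hamiltonian path of $G$ from $Y$ to $X$. By minimality there is therefore an obstruction $T'$ for $B,X'$ in $G-D$. By Lemma~\ref{end}(b) it is not of type (O1).

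Suppose that $B\not\subseteq T'$. Then $T'$ is of type (O2), and $X'\subseteq T'\cup E$, where $E$ is the component of $G-D-T'$ containing $M\setminus T'$. So $T'$ is tight in $G$, and $X\cup Y$ meets only the component $D\cup E$ of $G-T'$. This is an obstruction for $X,Y$.

Suppose that $B\subseteq T'$. By Lemma~\ref{exit}, $T'$ is not tight in $G-D$. So it is of type (O3), and $X'\subseteq T'$. If $X\cap D=\emptyset$, then $T_1\cup T'$ is a tight set of $G^Y$ containing $X$, contrary to \eqref{noobs}. If $X\cap D\neq\emptyset$, then $M\subseteq T'$. In this case $T'$ is tight in $G$ and $X\cup Y\subseteq T'\cup D$, which is again an obstruction.

\medskip
\emph{Step 2: no set $T$ with $|T|\geq2$ and $d_G(T)=0$ contains $X$ or $Y$.} By symmetry, suppose that such a set $T$ contains $Y$, and choose it maximal. Then $X\not\subseteq T$, and every component of $G-T$ is tough by \eqref{add}. Choose an end component $D$ which meets $X$, and if possible one which is contained in $X$. Let $M=N(D)$. By Lemma~\ref{end}(b), $G-D$ is tough.

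Assume first that $D\not\subseteq X$ and that $X$ meets no other component. By Lemma~\ref{partial}(c) we are in situation (B), and $\delta(W)=1$ by \eqref{root}. Let $B$ and $T_1$ be given by Lemma~\ref{exit}. An obstruction $T'$ for $B,Y$ in $G-D$ is of type (O3), so $T_1\cup T'$ would be a tight set of $G^X$ containing $Y$. Hence there is none. By minimality $G-D$ has a Hamiltonian path from $B$ to $Y$. It extends to a Hamiltonian path of $G$ from $X$ to $Y$, a contradiction.

In the remaining cases we use the root sets $M,Y$ of $G-D$. An obstruction for them would contain $M$ and would be tight in $G$, so there is none. Thus $G-D$ has a Hamiltonian path
\[
Q:\ t_1,\ C_2,\ t_2,\ \dots,\ C_m,\ t_m\qquad\text{with } t_1\in M,\ t_m\in Y.
\]
Here $T=\{t_1,\dots,t_m\}$, and $D,C_2,\dots,C_m$ are the components of $G-T$. Let $c$ be the first vertex of $C_2$. The subgraph $D\cup\{t_1,c\}$ shows that $N(t_1)\cap D$ is a root set of $D$. By Theorem~\ref{one-end}, $D$ has a Hamiltonian path from some vertex $a$ to a neighbor of $t_1$. Let $P$ be this path followed by $Q$. Then $a\notin X$, so $D\not\subseteq X$ and $X$ meets some $C_j$.

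Call $C_j$ \emph{full} if $C_j\subseteq X$. By Lemma~\ref{partial}(a), the other $C_j$ are disjoint from $X$. Some $C_j$ is full. Some $C_j$ is not full, by Lemma~\ref{end}(c) and the choice of $D$.

If $C_j$ is full, then $t_j$ is not adjacent to $a$. For otherwise we could reverse the part of $P$ which precedes $t_j$ and get a Hamiltonian path from $X$ to $Y$. By Lemma~\ref{partial}(b), such a vertex $t_j$ has no neighbor in a component disjoint from $X$. It follows that the full components are $C_i,\dots,C_m$ for some $i$ with $3\leq i\leq m$.

One of $t_i,\dots,t_m$, say $t_j$, has a neighbor in $D$. For otherwise $G-\{t_1,\dots,t_{i-1}\}$ would have at least $i$ components. Let $e$ be the last vertex of $C_j$. The path $t_j,e$ starts in $N[D]$ and avoids $c$. Since $N[D]$ is extreme, the path $t_1,c$ does not avoid $e$. So $t_1$ is adjacent to $e$, and by Lemma~\ref{partial}(b) it is adjacent to all of $D\setminus X$.

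Let $G_1$ be the subgraph of $G^X$ induced by $D\cup\{p,r,t_1,c\}$. For $T_2\subseteq V(G_1)$ and $T_0=T_2\cap D$, two applications of \eqref{root} give
\[
d_{G_1}(T_2)\leq d_D(T_0)+[X\cap D\subseteq T_0]+[N(t_1)\cap D\subseteq T_0].
\]
The right-hand side is at most $1$. Indeed, $D$ is tough, both brackets vanish for $T_0=\emptyset$, and both equal $1$ only for $T_0=D$. By Theorem~\ref{main}, $G_1$ has a Hamiltonian path, whose endpoints are the leaves $p$ and $c$. So $D$ has a Hamiltonian path from $X$ to a neighbor of $t_1$. Following it by $Q$ we get a contradiction.

\medskip
\emph{Step 3.} By Lemma~\ref{vertex} there is an extreme vertex $w\in Y$. We cannot have $X=Y=\{w\}$, since $\{w\}$ would be an obstruction. Exchanging $X$ and $Y$ if necessary, we may assume that $X\neq\{w\}$. By Step 2, the root sets $X,\{w\}$ have no obstruction. So $(G,X,\{w\})$ is also a counterexample, and Step 2 applies to it. Hence $d_G(T)\leq-1$ whenever $w\in T$ and $|T|\geq2$. Together with Step 1 this says that $G-w$ is tough.

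Now $X\setminus\{w\}$ and $N(w)$ are root sets of $G-w$. An obstruction for them would contain $N(w)$ and would be tight in $G$, so there is none. By minimality $G-w$ has a Hamiltonian path from $X$ to $N(w)$. Appending $w$ gives the final contradiction.
\end{proof}

\begin{Theorem}\label{cycle}
For an AT-free graph $G$ with at least three vertices, these statements are equivalent:
\begin{enumerate}
\item[(i)] $G$ has a Hamiltonian cycle.
\item[(ii)] $G-v$ has a Hamiltonian path for every vertex $v$.
\item[(iii)] $G$ is tough.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii): The graph $G$ is connected, since all $G-v$ are. For $v\in T$ we have $d_G(T)=d_{G-v}(T\setminus\{v\})-1\leq0$.

(iii)$\Rightarrow$(i): Let $w$ be an extreme vertex. Obtain $G'$ from $G$ by adding a vertex $w'$ adjacent to all of $N[w]$. Identifying $w'$ with $w$ takes a path which avoids a vertex to a walk which avoids its image. Hence $G'$ is AT-free, and $w$ and $w'$ are extreme in $G'$. By Lemma~\ref{roots}(b), $\{w\}$ and $\{w'\}$ are root sets. The graph $G'$ is tough, and if $w,w'\in T$, then $d_{G'}(T)=d_G(T\setminus\{w'\})-1<0$. So there is no obstruction. By Theorem~\ref{two-ends}, $G'$ has a Hamiltonian path from $w$ to $w'$, which gives a Hamiltonian cycle of $G$.
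\end{proof}

\begin{Example}
A single asteroidal triple can destroy both main results. Let $G$ be a triangle with a leaf attached to each vertex. Then $\delta(G)=1$ and $\pi(G)=2$, so $J_G$ is not of K\"onig type, as observed in \cite{HHM}. Adding a vertex adjacent to all of $G$ gives a tough graph without a Hamiltonian cycle.
\end{Example}

Finally we return to the linear program of Section~\ref{one}. We use it as Gr\"otschel, Lov\'asz and Schrijver use the theta function for perfect graphs.

\begin{Corollary}\label{poly}
For an AT-free graph $G$ on $[n]$ one has $\pi(G)=n-\lambda(G)$ and $\dim S/J_G=2n-\lambda(G)$. These numbers can be computed in polynomial time. It can be decided in polynomial time whether $G$ has a Hamiltonian path, and whether $G$ has a Hamiltonian cycle.
\end{Corollary}

\begin{proof}
The formulas follow from Proposition~\ref{sandwich} and Theorem~\ref{main}. By \cite[Chapters 6 and 10]{GLS}, a rational submodular function can be minimized in polynomial time. Moreover, a linear function can be maximized in polynomial time over a polytope given by inequalities of polynomial size, provided that a violated inequality can be found in polynomial time.

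For $w\geq0$ the function $U\mapsto|U|-\sum_{e\subseteq U}w_e$ is submodular. Minimizing it over the sets containing $v$, for each vertex $v$ in turn, tests all the inequalities indexed by subsets. The remaining inequalities are checked directly. So $\lambda(G)$ can be computed in polynomial time. Now $G$ has a Hamiltonian path if and only if $\lambda(G)=n-1$. By Theorem~\ref{cycle}, for $n\geq3$ it has a Hamiltonian cycle if and only if $\lambda(G-v)=n-2$ for all $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} J. Beisegel, Characterising AT-free graphs with BFS, in: Graph-Theoretic Concepts in Computer Science (WG 2018), Springer, 2018.

\bibitem{BKKM} H. Broersma, T. Kloks, D. Kratsch and H. M\"uller, Independent sets in asteroidal triple-free graphs, SIAM J. Discrete Math. 12 (1999), 276--287.

\bibitem{CKW} J.-M. Chang, T. Kloks and H.-L. Wang, Gray codes for AT-free orders via antimatroids, in: Combinatorial Algorithms (IWOCA 2015), Springer, 2016.

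\bibitem{Ch} V. Chv\'atal, Tough graphs and Hamiltonian circuits, Discrete Math. 5 (1973), 215--228.

\bibitem{COS} D. G. Corneil, S. Olariu and L. Stewart, Asteroidal triple-free graphs, SIAM J. Discrete Math. 10 (1997), 399--430.

\bibitem{COS2} D. G. Corneil, S. Olariu and L. Stewart, Linear time algorithms for dominating pairs in asteroidal triple-free graphs, SIAM J. Comput. 28 (1999), 1284--1297.

\bibitem{DDKS} P. Damaschke, J. S. Deogun, D. Kratsch and G. Steiner, Finding Hamiltonian paths in cocomparability graphs using the bump number algorithm, Order 8 (1992), 383--391.

\bibitem{DKS} J. S. Deogun, D. Kratsch and G. Steiner, 1-tough cocomparability graphs are hamiltonian, Discrete Math. 170 (1997), 99--106.

\bibitem{DS} J. S. Deogun and G. Steiner, Polynomial algorithms for Hamiltonian cycle in cocomparability graphs, SIAM J. Comput. 23 (1994), 520--552.

\bibitem{DGJ} D. Duffus, R. J. Gould and M. S. Jacobson, Forbidden subgraphs and the Hamiltonian theme, in: The Theory and Applications of Graphs, Wiley, 1981, 297--316.

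\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, Geometric Algorithms and Combinatorial Optimization, Springer, 1988.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle and J. Rauh, Binomial edge ideals and conditional independence statements, Adv. Appl. Math. 45 (2010), 317--333.

\bibitem{HHM} J. Herzog, T. Hibi and S. Moradi, Graded ideals of K\"onig type, Trans. Amer. Math. Soc. 375 (2022), 301--323. Numbering as in the arXiv version of March 2021.

\bibitem{Ju} H. A. Jung, On a class of posets and the corresponding comparability graphs, J. Combin. Theory Ser. B 24 (1978), 125--133.

\bibitem{Ke} J. M. Keil, Finding Hamiltonian circuits in interval graphs, Inform. Process. Lett. 20 (1985), 201--206.

\bibitem{La} A. LaClair, Invariants of binomial edge ideals via linear programs, preprint, 2023.

\bibitem{LB} C. G. Lekkerkerker and J. Ch. Boland, Representation of a finite graph by a set of intervals on the real line, Fund. Math. 51 (1962), 45--64.

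\bibitem{Mo} R. H. M\"ohring, Triangulating graphs without asteroidal triples, Discrete Appl. Math. 64 (1996), 281--287.

\bibitem{PS} A. Parra and P. Scheffler, Characterizations and algorithmic applications of chordal graph embeddings, Discrete Appl. Math. 79 (1997), 171--188.

\bibitem{Po} L. P\'osa, Hamiltonian circuits in random graphs, Discrete Math. 14 (1976), 359--364.

\bibitem{Wi} D. Williams, Binomial edge ideals of K\"onig type, arXiv:2605.24933.

\end{thebibliography}

\end{document}
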